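# Irreducible symplectic compactifications without the decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the criterion of Liu, Liu and Xu for compactifying a Lagrangian fibration by a $\mathbb Q$-factorial terminal irreducible symplectic variety. Classical Hodge theory of the smooth fibers replaces the singular Beauville–Bogomolov decomposition. We bound the reflexive forms by the monodromy invariants of a fiber, and we show that the monodromy is Zariski dense in the symplectic group.

## 1. Introduction

Irreducible symplectic varieties are the singular counterparts of compact hyper-Kähler manifolds, and examples are scarce. One way to find them is to compactify a Lagrangian fibration defined over an open base. Laza, Saccà and Voisin [LSV17] did this explicitly for the intermediate Jacobians of the hyperplane sections of a cubic fourfold. Saccà [Sac24] later showed that the minimal model program yields symplectic compactifications in great generality.

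Irreducibility is a separate problem, because it concerns all reflexive forms on all quasi-étale covers (Definition 2.1). Liu, Liu and Xu [LLX24] deduced it from a condition on the very general fiber. Their proof depends on the decomposition theorem for klt varieties with trivial canonical class. In this paper we count the forms directly.

### 1.1. Existence

We prove the main theorem of [LLX24], which is Theorems 1.1 and 3.6 there.

**Theorem 1.1** (Liu–Liu–Xu). *Let $X_0$ be a smooth quasi-projective variety with a holomorphic symplectic form $\sigma_0$. Let $B$ be a normal projective variety and $\pi_0\colon X_0\to B$ a dominant morphism. Suppose that $\sigma_0$ is the restriction of a holomorphic $2$-form on a smooth compactification of $\pi_0$, and that*

1. *the complement of $\pi_0(X_0)$ has codimension at least $2$ in $B$;*
2. *$\pi_0$ is not isotrivial, and its very general fiber is a simple abelian variety that is Lagrangian.*

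*Then $X_0$ is an open subset of a $\mathbb Q$-factorial terminal irreducible symplectic variety $(X,\sigma)$ with $\sigma|_{X_0}=\sigma_0$, and $\pi_0$ extends to a Lagrangian fibration $\pi\colon X\to B$.*

In [LLX24, §4] this theorem is applied to cubic fivefolds, giving an example with $b_2\ge 24$. We do not revisit that application.

The original proof decomposes a quasi-étale cover of $X$ and studies the fibration on each factor. The decomposition theorem rests on singular Ricci-flat metrics, their holonomy, and algebraicity criteria for foliations [Dru18, GGK19, HP19]. The proof also uses the structure theory of fibrations on singular symplectic varieties [Sch20] and an existence theorem for good minimal models [HX13].

Our proof needs none of these results. From birational geometry we keep [BCHM10] and the extension theorem of [GKKP11], on which the original proof also depends. The other inputs are classical theorems of Deligne and Griffiths about smooth projective families.

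### 1.2. Forms and monodromy

Let $Y$ be a projective symplectic variety with a Lagrangian fibration. Let $F$ be a general fiber and $\Gamma$ the monodromy group. The symplectic form turns an ample class into an element of $\mathrm H^1(Y,T_Y)$. Contracting forms with this element gives
$$h^0(Y,\Omega_Y^{[p]})\le \dim \mathrm H^p(F,\mathbb C)^\Gamma$$
(Proposition 3.2). Passing to a quasi-étale cover only replaces $\Gamma$ by a subgroup of finite index. Irreducibility is therefore a consequence of the following statement, which involves no compactification.

**Theorem 1.2** (Theorem 3.5). *If a smooth Lagrangian fibration over a quasi-projective base is not isotrivial and has a simple fiber, then its monodromy group is Zariski dense in the symplectic group.*

**Remark 1.3.** The argument is related to earlier work as follows.

(a) Theorem 3.1, the symplectic compactification, is due to Saccà [Sac24], building on [Lai11]. We include a short proof. It uses the negativity argument for limits of movable divisors, as in [Fuj11] and [Bir12, §3].

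(b) The contraction above underlies Matsushita's isomorphism $R^i\pi_*\mathcal O\cong\Omega^i$ [Mat05]; see also [Sch23]. For hyper-Kähler manifolds, the two sides of our inequality agree by [SY22]. For irreducible symplectic varieties with $b_2\ge5$, the invariant classes are computed in [FSY22].

(c) The closest results to Theorem 1.2 are those of Varvak [Var25, Var26]. In [Var26] he classifies the Mumford–Tate groups of very general Lagrangian fibers, using degenerations and Satake's classification. He assumes that the total space is primitive symplectic, which is part of what we must prove.

(d) Lemma 2.4 is the cubic condition of Donagi and Markman [DM96]. Maximizing a cubic on a sphere, as in Lemma 3.3, is a device from submanifold geometry usually credited to Ejiri [Eji82]. Lemma 3.4 adapts the treatment of transvections in [Del80, §4.4].

Section 2 states the results we quote, and Section 3 contains the proof. In §3.5 we note that the original argument can also be shortened considerably if the decomposition theorem is granted.

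### Notations and conventions

Varieties are irreducible, quasi-projective and defined over $\mathbb C$. We follow [KM98] for birational geometry. The Siegel upper half-space of degree $n$ is denoted $\mathbb H_n$, and it carries its invariant metric. A family of polarized varieties is *isotrivial* if its general members are isomorphic as polarized varieties.

## 2. Preliminaries

### 2.1. Symplectic varieties

For a normal variety $Y$, let $\Omega_Y^{[p]}$ and $T_Y$ be the direct images of $\Omega^p_{Y_{\rm reg}}$ and $T_{Y_{\rm reg}}$. Sections of $\Omega_Y^{[p]}$ are called *reflexive forms*. A *quasi-étale cover* is a finite surjection of normal varieties that is étale in codimension one.

**Definition 2.1.** A *symplectic variety* is a normal variety $X$ with a symplectic form $\sigma$ on $X_{\rm reg}$ that extends holomorphically to a resolution. It is *irreducible symplectic* if it is projective and, on every quasi-étale cover, the powers of the pull-back of $\sigma$ span all reflexive forms.

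We use two results from birational geometry.

**Theorem 2.2** ([GKKP11, Theorem 1.4]). *If $Y$ is klt and $\rho\colon\widetilde Y\to Y$ is a log resolution, then $\rho_*\Omega^p_{\widetilde Y}=\Omega_Y^{[p]}$ for all $p$.*

**Theorem 2.3** ([BCHM10, Corollary 1.4.2]). *Let $\widetilde X\to B$ be a morphism of normal projective varieties, with $\widetilde X$ smooth and $K_{\widetilde X}$ effective. Let $H$ be ample and let $\epsilon>0$ be rational. Then finitely many $K$-negative divisorial contractions and flips over $B$ lead to a projective $\mathbb Q$-factorial terminal variety $X_\epsilon$ on which the transform of $K_{\widetilde X}+\epsilon H$ is nef over $B$.*

This is the minimal model program with scaling of $H$, stopped when the scaling parameter reaches $\epsilon$.

### 2.2. Lagrangian fibrations

A *Lagrangian fibration* is a projective surjection $f\colon M\to S$ from a symplectic variety to a normal variety, with connected fibers and Lagrangian general fiber. We call it *smooth* if $S$ and $f$ are smooth. For the rest of this section $f$ is smooth and $n=\dim S$.

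The form $\sigma$ identifies the trivial normal bundle of a fiber $F_s$ with its cotangent bundle. Hence $F_s$ is an abelian variety, and contraction with $\sigma$ gives an isomorphism
$$T_sS\cong \mathrm H^{1,0}(F_s).\tag{2.1}$$

Fix a fiber $F$ and an ample class. Let $V=\mathrm H^1(F,\mathbb Q)$, let $\psi$ be its polarization, and let $\Gamma\subset \mathrm{Sp}(V)$ be the monodromy group. Choose a symplectic basis $a_j,b_j$ of $\mathrm H_1(F,\mathbb R)$ and transport it to the other fibers. If $\omega_j$ are the holomorphic $1$-forms with $\int_{a_k}\omega_j=\delta_{jk}$, then $\tau_{jk}=\int_{b_k}\omega_j$ defines the multivalued period map $\tau$, with values in $\mathbb H_n$. If $\tau$ is constant, then $f$ is isotrivial.

The derivative of $\tau$ in a direction $u\in T_sS$ is a map $\theta_u\colon \mathrm H^{1,0}\to \mathrm H^{0,1}$. We extend it by zero on $\mathrm H^{0,1}$ to an element of $\mathfrak{sp}(V_{\mathbb C})$.

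**Lemma 2.4** ([DM96]). *Locally on $S$ there are coordinates $z_j$ and holomorphic functions $w_j$ with $dz_j=\int_{a_j}\sigma$ and $dw_j=\int_{b_j}\sigma$. They satisfy $\tau_{jk}=\partial w_k/\partial z_j$, and $\partial\tau_{jk}/\partial z_l$ is symmetric in $j,k,l$. Equivalently, under (2.1), the trilinear form $c(u,v,v')=\psi(\theta_uv,v')$ on $\mathrm H^{1,0}$ is symmetric.*

*Proof.* Integrating $\sigma$ along a family of loops in the fibers gives a closed $(1,0)$-form on the base. This defines $z_j$ and $w_j$. By (2.1), the $z_j$ are coordinates and $\partial/\partial z_j$ corresponds to $\omega_j$. Thus $\partial w_k/\partial z_j=\tau_{jk}$, and the symmetry follows from $\tau_{jk}=\tau_{kj}$. ∎

### 2.3. Hodge theory

Let $\mathfrak g\subset\mathfrak{sp}(V_{\mathbb C})$ be the Lie algebra of the Zariski closure of $\Gamma$. It is defined over $\mathbb Q$. The *Hodge circle* at a point of $S$ is the group of maps acting by $t$ on $\mathrm H^{1,0}$ and by $\bar t$ on $\mathrm H^{0,1}$, where $|t|=1$.

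**Lemma 2.5.** *At every point of $S$, the Hodge circle normalizes $\mathfrak g$, and every $\theta_u$ belongs to $\mathfrak g$.*

*Proof.* By [Del71, 4.2.6], the representation of $\Gamma$ on $V$ is semisimple, so its Zariski closure is reductive. Hence $\mathfrak g$ is the common annihilator of the spaces $(V^{\otimes k})^\Gamma$ [Del82, Proposition 3.1]. By the theorem of the fixed part [Del71, 4.1.2], these spaces are Hodge substructures whose Hodge decomposition does not depend on the point. So they are preserved by the Hodge circles and killed by the $\theta_u$. ∎

**Theorem 2.6** ([Gri70, Theorems 9.5 and 9.6]). *If $\Gamma$ is torsion-free, the period map extends to a proper holomorphic map $S'\to\Gamma\backslash\mathbb H_n$ on a smooth partial compactification $S'$ of $S$. Its image is a closed analytic subvariety of finite volume.*

## 3. Existence of compactifications

### 3.1. Symplectic compactifications

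**Theorem 3.1** (Saccà). *Under the hypotheses of Theorem 1.1, $(X_0,\sigma_0)$ is an open subset of a projective $\mathbb Q$-factorial terminal symplectic variety $(X,\sigma)$. Moreover, $\pi_0$ extends to a Lagrangian fibration $\pi\colon X\to B$, which is smooth over a dense open set $W\subset B$.*

*Proof.* Let $\dim X_0=2n$, so that $\dim B=n$. Let $\widetilde X\to B$ be a smooth compactification on which $\sigma_0$ extends to $\widetilde\sigma$. We may take $\widetilde X$ projective, since holomorphic forms are birational invariants.

A very general fiber of $\pi_0$ is projective and dense in the corresponding fiber of $\widetilde X$, so the two coincide. Hence $\widetilde X\setminus X_0$ does not dominate $B$, and $\pi_0$ is a smooth Lagrangian fibration over some dense open set $W$.

The canonical divisor $E=\operatorname{div}(\widetilde\sigma^n)$ is effective and disjoint from $X_0$. Each step in Theorem 2.3 contracts only curves in the transform of $E$, so every $X_\epsilon$ contains $X_0$. Along a suitable sequence $\epsilon\to0$, the same components of $E$ are contracted, and the $X_\epsilon$ are isomorphic in codimension one. Let $\pi\colon X\to B$ be one of these models, and let $D$ and $H_X$ be the transforms of $E$ and $H$. We claim that $D=0$.

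Suppose not, and put $k=\dim\pi(D)\le n-1$. Let $A$ be the pull-back of a very ample divisor on $B$. Cut $X$ by $k$ general members of $|A|$ and then by $2n-k-2$ general very ample divisors. This gives a normal surface $\Sigma$, on which $D|_\Sigma$ is nonzero, effective and contracted by $\pi$. We have $(D|_\Sigma)^2<0$, for the following reasons.

- If $k\le n-2$, then $(A|_\Sigma)^2>0$ and $A\cdot D\cdot\Sigma=0$. The Hodge index theorem applies.
- If $k=n-1$, then $\Sigma$ maps with connected fibers onto a curve, which lies in $\pi_0(X_0)$ by hypothesis (1). Over each of the finitely many points of $\pi(D\cap\Sigma)$, the fiber of $\pi_0$ has dimension at least $n$, so it meets $\Sigma$. Thus $D|_\Sigma$ contains no whole fiber, and Zariski's lemma applies.

On the other hand, the transform of $E+\epsilon H$ on $X_\epsilon$ becomes ample after adding an arbitrarily small ample divisor and a large multiple of $A$. The transform of this sum on $X$ is $\mathbb Q$-linearly equivalent to an effective divisor sharing no component with $D$. Since $A\cdot D\cdot\Sigma=0$, it follows that $(D+\epsilon H_X)\cdot D\cdot\Sigma\ge0$. Letting $\epsilon\to0$ gives a contradiction.

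So $D=0$, which means that the form $\sigma$ induced by $\widetilde\sigma$ is nondegenerate on $X_{\rm reg}$. It extends to every resolution, again by birational invariance. The fibers of $\pi$ are connected because the general one is and $B$ is normal. ∎

### 3.2. Reflexive forms

**Proposition 3.2.** *Let $Y$ be a projective klt variety with a symplectic form $\sigma$ on $Y_{\rm reg}$. Let $f\colon M\to S$ be a smooth Lagrangian fibration on a dense open set $M\subset Y_{\rm reg}$, with fiber $F$ and monodromy group $\Gamma$. Then, for every $p$,*
$$h^0(Y,\Omega_Y^{[p]})\le\dim \mathrm H^p(F,\mathbb C)^\Gamma .$$

*Proof.* The form $\sigma$ gives an isomorphism $T_Y\cong\Omega_Y^{[1]}$. Let $\xi\in \mathrm H^1(Y,T_Y)$ correspond to the Chern class of an ample line bundle. Choose a log resolution $\widetilde Y\to Y$ that is an isomorphism over $M$. For a reflexive $p$-form $\alpha$ and $0\le a\le p$, cup product and contraction give a class
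$$\xi^a\lrcorner\,\alpha\in \mathrm H^a(Y,\Omega_Y^{[p-a]})\longrightarrow \mathrm H^a(\widetilde Y,\Omega_{\widetilde Y}^{p-a})\subset \mathrm H^p(\widetilde Y,\mathbb C),$$
where the arrow comes from Theorem 2.2. The restrictions of this class to the fibers $F_s$ therefore form a flat section of $R^pf_*\mathbb C$.

The image of $\xi$ in the first cohomology of the normal bundle of $F_s$ is an element
$$\kappa_s\in T_sS\otimes \mathrm H^{0,1}(F_s)=\operatorname{Hom}\bigl(T_s^*S,\mathrm H^{0,1}(F_s)\bigr).$$
Under (2.1) it is an ample class in $\mathrm H^{1,0}\otimes \mathrm H^{0,1}$. Hence $\kappa_s$ is an isomorphism.

Let $Q^a$ be the space of reflexive $p$-forms whose restriction to $M$ lies in $f^*\Omega_S^a\wedge\Omega_M^{p-a}$, and put $Q^{p+1}=0$. A form $\alpha\in Q^a$ has leading terms
$$\alpha_s\in\textstyle\bigwedge^aT_s^*S\otimes \mathrm H^{p-a,0}(F_s).$$
These vanish for all $s$ exactly when $\alpha\in Q^{a+1}$. When $\xi^a\lrcorner\,\alpha$ is restricted to $F_s$, a term survives only if all its differentials from the base have been contracted. Consequently
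$$(\xi^a\lrcorner\,\alpha)|_{F_s}=\pm\, a!\,\bigl(\textstyle\bigwedge^a\kappa_s\otimes\mathrm{id}\bigr)(\alpha_s)\ \in\ \mathrm H^{0,a}\otimes \mathrm H^{p-a,0}=\mathrm H^{p-a,a}(F_s).$$

If this class vanishes on $F$, then by flatness it vanishes on every fiber, and so $\alpha\in Q^{a+1}$. Thus $Q^a/Q^{a+1}$ embeds in $\mathrm H^p(F,\mathbb C)^\Gamma\cap \mathrm H^{p-a,a}(F)$. Summing over $a$ gives the inequality. ∎

### 3.3. Monodromy

In this subsection $f\colon M\to S$ is a smooth Lagrangian fibration that is not isotrivial, and its fiber $F$ is simple. We keep the notation of §§2.2 and 2.3. After a finite étale base change, we may assume that $\Gamma$ is torsion-free and has connected Zariski closure.

**Lemma 3.3.** *The Lie algebra $\mathfrak g$ contains an endomorphism of rank one.*

*Proof.* Work at a point where the cubic $c$ of Lemma 2.4 is nonzero, and use the Hodge metric there. Let $u$ maximize $|c(u,u,u)|$ on the unit sphere of $\mathrm H^{1,0}$. Divide $c$ and $\theta=\theta_u$ by the same constant so that $c(u,u,u)=1$. For a unit vector $v\perp u$ in $\mathrm H^{1,0}$ and any $t\in\mathbb C$, maximality gives
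$$\bigl|1+3t\,c(u,u,v)+3t^2c(u,v,v)+t^3c(v,v,v)\bigr|\le(1+|t|^2)^{3/2}.$$
The terms of first and second order show that $c(u,u,v)=0$ and $|c(u,v,v)|\le\frac12$. By polarization, the symmetric form $c(u,\cdot,\cdot)$ has norm at most $\frac12$ on $u^\perp$. So $1$ is a simple eigenvalue of $\theta^*\theta$, and the other eigenvalues lie in $[0,\frac14]$. The maps $\theta_k=\theta(\theta^*\theta)^k$ therefore converge to a map of rank one.

By Lemma 2.5, $\mathfrak g$ contains $\theta$, and hence also $\theta^*=\bar\theta$. Since $\theta^2=0$, we have $[[\theta,\theta^*],\theta_k]=2\theta_{k+1}$. Thus $\mathfrak g$ contains all the $\theta_k$ and their limit. ∎

**Lemma 3.4.** *There is an orthogonal decomposition $V_{\mathbb C}=V_1\oplus\dots\oplus V_r$ into complexified real subvariations of Hodge structure, all of the same dimension $2m$. Each map $\Gamma\to \mathrm{Sp}(V_i)$ is injective and has Zariski dense image.*

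*Proof.* The rank one elements of $\mathfrak{sp}(V_{\mathbb C})$ are the maps $N_v=\psi(v,\cdot)\,v$ with $v\ne0$. By Lemma 3.3, the closed cone $\Lambda=\{v: N_v\in\mathfrak g\}$ is nonzero. It is stable under $\operatorname{Aut}(\mathbb C)$ and under the Hodge circles, so its span comes from a rational Hodge substructure. Since $F$ is simple, $\Lambda$ spans $V_{\mathbb C}$.

Let the $V_i$ be the maximal linear subspaces contained in $\Lambda$. We have
$$[N_v,N_{v'}]=\psi(v,v')\,(N_{v+v'}-N_v-N_{v'}).$$
If $\psi(V_i,V_j)\neq0$, this shows that $\Lambda$ contains a general vector of $V_i+V_j$. It then contains the whole sum, and $V_i=V_j$. So distinct $V_i$ are orthogonal. As they span $V_{\mathbb C}$, each is nondegenerate and their sum is direct. The $N_v$ with $v\in V_i$ span $\mathfrak{sp}(V_i)$, so $\mathfrak{sp}(V_i)\subset\mathfrak g$.

The Hodge circles and the Zariski closure of $\Gamma$ permute the finitely many $V_i$. Being connected, they preserve each of them. Hence $V_i$ is a subvariation, and the image of $\Gamma$ is Zariski dense in $\mathrm{Sp}(V_i)$. A nonzero vector $v\in V_i$ of pure Hodge type has $\psi(v,\bar v)\ne0$. Thus $\overline{V_i}$ is not orthogonal to $V_i$, and so $\overline{V_i}=V_i$.

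Finally, the sum of the $\operatorname{Aut}(\mathbb C)$-conjugates of $V_i$ comes from a rational Hodge substructure, so it is $V_{\mathbb C}$. The $V_i$ are therefore all conjugate. They have equal dimension, and an element of $\Gamma$ that is trivial on one of them is trivial on all. ∎

It remains to exclude $r>1$, the case of real multiplication.

**Theorem 3.5.** *The group $\Gamma$ is Zariski dense in $\mathrm{Sp}(V)$.*

*Proof.* Suppose that $r\ge2$, and choose the real symplectic basis compatibly with Lemma 3.4. Let $\Gamma_i\subset \mathrm{Sp}_{2m}(\mathbb R)$ be the image of $\Gamma$ acting on $V_i$. Since $\Gamma_i$ is Zariski dense, it is unbounded, and so are its orbits in $\mathbb H_m$. For the same reason, the Lie algebra of its closure in the usual topology is an ideal. Hence $\Gamma_i$ is either discrete or dense. We rule out both possibilities for $\Gamma_1$.

**Step 1. The period image is a product.**

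Let $\widehat S$ be the connected $\Gamma$-cover of the variety $S'$ of Theorem 2.6. The period matrix is block diagonal, so it defines a proper map
$$\tau=(\tau_1,\dots,\tau_r)\colon\widehat S\to(\mathbb H_m)^r.$$
Its image $Z$ is an irreducible closed analytic set.

By the symmetry in Lemma 2.4, the block $\tau_i$ depends locally only on the $m$ coordinates $z_j$ of the $i$-th block. Hence $(s_1,\dots,s_r)\mapsto(\tau_1(s_1),\dots,\tau_r(s_r))$ sends a nonempty open subset of $\widehat S^{\,r}$ into $Z$. By analytic continuation it sends all of $\widehat S^{\,r}$ into $Z$. Therefore
$$Z=Z_1\times\dots\times Z_r,\qquad Z_i=\tau_i(\widehat S).$$
Each $Z_i$ is a slice of $Z$, so it is closed and analytic. It is irreducible, $\Gamma_i$-invariant and of dimension at most $m$. It is not a point, because the orbits of $\Gamma_i$ are unbounded.

**Step 2. $\Gamma_1$ is not discrete.**

Otherwise the torsion-free group $\Gamma\cong\Gamma_1$ acts freely and properly discontinuously on $Z_1$. Put $Z'=Z_2\times\dots\times Z_r$. For a small nonempty open set $O\subset Z_1$, the product $O\times Z'$ embeds in $\Gamma\backslash Z$. By Theorem 2.6, $Z'$ then has finite volume. But $\Gamma$ acts on $Z'$ by isometries with unbounded orbits, so a small ball in $Z'$ has infinitely many disjoint translates. This is a contradiction.

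**Step 3. $\Gamma_1$ is not dense.**

Otherwise $Z_1=\mathbb H_m$, and so $m(m+1)/2\le m$. Thus $m=1$, $r=n$ and $Z=(\mathbb H_1)^n$. Remove from $Z$ the images of the critical locus of $\tau$ and of the points over $S'\setminus S$. What remains is the complement $Z^\circ$ of a proper $\Gamma$-invariant analytic subset. Over $Z^\circ$, the map $\tau$ is a covering of some finite degree $d$.

The group $\Gamma$ acts on $(dw_1,dz_1)$ through $\mathrm{SL}_2(\mathbb R)$, and $dw_1=\tau_1\,dz_1$. It therefore preserves both $(\operatorname{Im}\tau_1)|dz_1|^2$ and $(\operatorname{Im}\tau_1)^{-2}|d\tau_1|^2$. Their ratio gives a $\Gamma$-invariant function on $Z^\circ$,
$$h(x)=\sum_{s\in\tau^{-1}(x)}\log\Bigl((\operatorname{Im}\tau_1)^3\,\Bigl|\frac{dz_1}{d\tau_1}\Bigr|^2\Bigr)(s).$$

On each local sheet, $dz_1/d\tau_1$ is a nowhere vanishing holomorphic function of $\tau_1$ alone. So $h$ is locally the sum of $3d\log\operatorname{Im}\tau_1$ and a harmonic function of $\tau_1$. The nonempty fibers of the first projection $Z^\circ\to\mathbb H_1$ are connected. Hence $h$ descends to a continuous $\Gamma_1$-invariant function on an open subset of $\mathbb H_1$. By density this function is constant. That is impossible, since $\log\operatorname{Im}\tau_1$ is not harmonic.

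Thus $r=1$, and the theorem follows from Lemma 3.4. ∎

### 3.4. Irreducible symplectic compactifications

*Proof of Theorem 1.1.* Take $(X,\sigma)$, $\pi$ and $W$ as in Theorem 3.1. By hypothesis (2) and Theorem 3.5, the family $X_W\to W$ has Zariski dense monodromy in $\mathrm{Sp}(V)$.

Let $Y\to X$ be a quasi-étale cover. Then $Y$ is klt [KM98, Proposition 5.20]. The pull-back $\sigma_Y$ is nondegenerate in codimension one, and hence on all of $Y_{\rm reg}$. By purity of the branch locus, $Y_W\to X_W$ is étale. The Stein factorization $Y_W\to S\to W$ therefore consists of a smooth Lagrangian fibration followed by a finite étale map.

The fibers of $Y_W\to S$ map to those of $X_W\to W$ by isogenies. So the monodromy group of $Y_W\to S$ on $V$ has finite index in that of $X_W\to W$. It is still Zariski dense, because $\mathrm{Sp}(V)$ is connected. For $0\le p\le 2n$, Proposition 3.2 gives
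$$h^0(Y,\Omega_Y^{[p]})\le\dim\bigl(\textstyle\bigwedge^pV\bigr)^{\mathrm{Sp}(V)}=\begin{cases}1& p\text{ even},\\ 0& p\text{ odd}.\end{cases}$$
The forms $1,\sigma_Y,\dots,\sigma_Y^n$ are nonzero, so they span all reflexive forms on $Y$. Hence $X$ is irreducible symplectic. ∎

### 3.5. Variant

If the decomposition theorem [HP19, Theorem 1.5] is granted, the following shortening of the argument of [LLX24, §3.2] can replace §§3.2 and 3.3.

By that theorem, every quasi-étale cover of $X$ has a further cover $Y$ that is a product of an abelian variety, strict Calabi–Yau varieties and irreducible symplectic varieties. As in §3.4, the family $Y_W\to S$ has a simple fiber $F$ and a nonconstant period map. In particular $Y$ is not abelian, since the fibers would then be translates of one abelian subvariety.

Suppose that $Y=Y_1\times Y_2$, where $Y_1$ is a non-abelian factor and $\dim Y_2>0$. The variety $Y_1$ has no reflexive $1$-forms, and $\mathrm H^1(Y_1,\mathcal O)=0$. So $\sigma_Y$ is a sum of symplectic forms on $Y_1$ and $Y_2$, and a very ample bundle on $B$ pulls back to $L_1\boxtimes L_2$ with both $L_i$ globally generated. The Stein factorization of $Y\to B$ is then a product, and $F=F_1\times F_2$. Each $F_i$ is isotropic in $Y_i$, hence has dimension $\frac12\dim Y_i>0$. This contradicts the simplicity of $F$.

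Thus $Y$ is a single non-abelian factor. If it is strict Calabi–Yau, it is a surface, because it carries a $2$-form. In either case $\sigma_Y$ generates its reflexive forms. Reflexive forms pull back injectively along quasi-étale covers, so the same holds on the cover we started with.
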